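\documentclass[a4paper,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}

\newcommand{\setR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prb}{\mathbb{P}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nml}{\mathbf{n}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\law}{\operatorname{Law}}
\newcommand{\tmp}{\mathbf{\Theta}}
\newcommand{\tq}{\Upsilon}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{assum}{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title[Equilibration for probabilistic linear collisions]{A short proof of equilibration
  for kinetic equations with probabilistic linear collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
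  We give a short proof of the theorem of Bassetti and Matthes on Kac-like equations in $\setR^d$
  whose collision coefficients are random matrices.
  The stationary state, a mixture of Gaussians, is read off from a non-negative martingale.
  Two pointwise comparisons of characteristic functions show that it attracts, up to scaling,
  exactly the centered data of finite temperature.
  No probability metric and no central limit theorem is used,
  and the necessity of finite temperature is obtained without the original non-degeneracy hypotheses.
  One clause of the original theorem, on absolute continuity, is false in every dimension $d\ge2$.
  We give a counterexample and prove a corrected version.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the kinetic equation
\begin{align}
  \label{eq.b}
  \partial_t\mu+\mu=Q_+[\mu,\mu], \qquad \mu(0)=\mu_0,
\end{align}
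for a curve $\mu(t)$ of probability measures on the velocity space $\setR^d$.
A pair $(L,R)$ of random $d\times d$ matrices describes the collisions, and the gain operator is
\begin{align}
  \label{eq.gain}
  Q_+[\mu_1,\mu_2]=\tfrac12\law(LX_1+RX_2)+\tfrac12\law(LX_2+RX_1),
\end{align}
where $X_i$ has law $\mu_i$, and $X_1$, $X_2$, $(L,R)$ are independent.
Bassetti and Matthes \cite{BM} proposed this multi-dimensional version of the Kac model
and studied it under three assumptions.
The first says that collisions conserve energy on average.
\begin{assum}
  \label{ass.energy}
  $\E[L^TL+R^TR]=\eins$, the identity matrix.
\end{assum}
The second is a contraction property at some order above two.
\begin{assum}
  \label{ass.weight}
  For some $p>2$, $\bar\omega\ge1$ and $\kappa_p\in(0,1)$,
  there is a Borel function $\omega$, positively homogeneous of degree $p$, such that for all $\xi\in\setR^d$,
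  \begin{align*}
    |\xi|^p\le\omega(\xi)\le\bar\omega|\xi|^p
    \quad\text{and}\quad
    \E[\omega(L^T\xi)+\omega(R^T\xi)]\le\kappa_p\,\omega(\xi).
  \end{align*}
\end{assum}
The third governs the covariance matrix. We write $\|\cdot\|$ for the operator norm.
\begin{assum}
  \label{ass.cov}
  The linear map $\tq(M)=\E[LML^T+RMR^T]$ on symmetric matrices fixes a positive definite matrix $\Sigma_*$ of trace $d$.
  For some $\kappa\in[0,1)$, one has $\|\tq(M)\|\le\kappa\|M\|$ whenever $\tr M=0$.
\end{assum}

The \emph{temperature} of $\mu$ is $\tmp[\mu]=\frac1d\int|v|^2\mu(\dd v)$,
and $\mu$ is \emph{stationary} if $\mu=Q_+[\mu,\mu]$.
We prove the following.
\begin{thm}
  \label{thm.main}
  Let Assumptions 1--3 hold.
  \begin{itemize}
  \item[(i)] There is exactly one centered stationary distribution $\mu_\infty$ of unit temperature.
    It has a finite $p$th absolute moment, and it is the law of $\sqrt S\,G$,
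    where $S$ is a random symmetric positive semi-definite matrix
    and $G$ is an independent standard Gaussian vector.
  \item[(ii)] If $\mu_0$ is centered and $\vartheta=\tmp[\mu_0]$ is finite,
    then $\mu(t)$ converges weakly, as $t\to\infty$,
    to the stationary distribution $\mu_\infty^\vartheta=\law(\sqrt{\vartheta S}\,G)$, which has temperature $\vartheta$.
  \item[(iii)] If $\tmp[\mu_0]=\infty$, then $\mu(t)$ does not converge weakly to a probability measure
    along any sequence of times tending to infinity.
  \item[(iv)] If
    \begin{align}
      \label{eq.each}
      \prb\{L^T\ee=R^T\ee=0\}=0\quad\text{for every unit vector $\ee$},
    \end{align}
    then $\mu_\infty$ gives no mass to proper linear subspaces, and its Fourier transform vanishes at infinity.
    If even
    \begin{align}
      \label{eq.all}
      \prb\{L^T\ee=R^T\ee=0\text{ for some unit vector $\ee$}\}=0,
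    \end{align}
    then $\mu_\infty$ is absolutely continuous.
  \end{itemize}
\end{thm}

Theorem 1 of \cite{BM} consists of (i), (ii) and two further claims.
Both are made under \eqref{eq.each} together with
\begin{align}
  \label{eq.branch}
  \prb\{L^T\ee\neq0\neq R^T\ee\}>0\quad\text{for every unit vector $\ee$}.
\end{align}
One claim is that finite temperature is necessary for convergence.
By (iii), this holds without either condition.
The other is that $\mu_\infty$ is absolutely continuous.
\emph{This claim is false for every $d\ge2$}, see Proposition \ref{prp.example}.
In \cite[Lemma 9]{BM} it is inferred from the decay of the Fourier transform, which does not imply it.
Part (iv) retains the decay, and shows that the claim becomes true
once the quantifier in \eqref{eq.each} is moved inside the probability.
Condition \eqref{eq.branch} is then superfluous.
For $d=1$, conditions \eqref{eq.each} and \eqref{eq.all} coincide, so the original claim is recovered.
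Our comparisons and this correction refer to the preprint \cite{BM};
we have not consulted the text of the authors' later article \cite{BM14}.

We now describe the plan of the paper and the origin of the methods.

Section \ref{sct.prelim} introduces a positive linear operator $K$,
the linearization of the gain operator in Fourier variables.
Most of the proof rests on the two relations \eqref{eq.key} for $K$.

In Section \ref{sct.stationary} we construct $S$.
In \cite{BM}, its law is found by compactness and by contraction in a Fourier metric for random matrices,
which requires a weight function on matrices.
A different construction of the stationary state, by the contraction method, is given in \cite{BDMM}.
Here $S$ is the limit of a matrix version of the classical martingale of \cite{KP,Biggins};
see \cite{BDGM} for a vector-valued version.
The moment recursion in Lemma \ref{lem.moment} is adapted from \cite[Lemma 8 and Proposition 2]{BM}.
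The almost sure construction also gives direct access to the kernel of $S$, and this yields (iv).
Condition \eqref{eq.all} appears, along with \eqref{eq.branch} and conditions on negative moments and on the support,
in a criterion for absolute continuity by Mei and Liu \cite{MeiLiu}, who treat matrices with non-negative entries.

Section \ref{sct.dynamic} contains the proof of (ii).
We replace the weighted random sums and the Lindeberg argument of \cite{BM} by a pointwise comparison.
It is an instance of the $L$-Lipschitz principle of Bobylev, Cercignani and Gamba \cite[Theorem 5.2]{BCG},
which was applied to anisotropic solutions in \cite{BNV}.

Section \ref{sct.explosion} proves (iii).
For the Kac equation, the necessity of finite energy is due to Gabetta and Regazzini \cite{GR}.
Like \cite{CGR,BM}, we truncate the initial datum.
In \cite{BM} this produces three error terms,
whose control needs an exponential rate of convergence in a second Fourier metric.
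We truncate in such a way that the new characteristic function dominates the modulus of the old one.
The equation preserves this order, so no error terms arise.

The counterexample is in Section \ref{sct.example}.
No result of the papers just cited is assumed in the proofs.

\section{Notations and preliminary results}
\label{sct.prelim}

Assumptions 1--3 are in force until the end of Section \ref{sct.explosion}.
We use three textbook facts from probability, see \cite{Kallenberg}.
Non-negative martingales converge almost surely.
If an event $E$ belongs to the $\sigma$-algebra generated by a filtration $(\CF_n)$,
then $\prb(E|\CF_n)$ converges almost surely to the indicator of $E$ (L\'evy's zero-one law).
Probability measures converge weakly to a probability measure
if and only if their characteristic functions $\hat\mu(\xi)=\int e^{i\xi^Tv}\mu(\dd v)$
converge pointwise to its characteristic function.

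\subsection{Transient solutions}
A solution of \eqref{eq.b} is a weakly continuous curve of probability measures with
\begin{align}
  \label{eq.duhamel}
  e^t\mu(t)=\mu_0+\int_0^te^\tau Q_+[\mu(\tau),\mu(\tau)]\,\dd\tau .
\end{align}
Termwise integration shows that Wild's sum \cite{Wild},
\begin{align}
  \label{eq.wild}
  \mu(t)=\sum_{n=0}^\infty e^{-t}(1-e^{-t})^n\mu_n,
  \qquad
  \mu_{n+1}=\frac1{n+1}\sum_{j=0}^nQ_+[\mu_j,\mu_{n-j}],
\end{align}
is a solution. It is the only one, by Lemma \ref{lem.compare} below with $a=b=0$.
The characteristic function of $Q_+[\mu_1,\mu_2]$ is
\begin{align}
  \label{eq.fourier}
  \xi\mapsto\tfrac12\E\big[\hat\mu_1(L^T\xi)\hat\mu_2(R^T\xi)+\hat\mu_2(L^T\xi)\hat\mu_1(R^T\xi)\big].
\end{align}

\subsection{The linearized operator}
For Borel functions $f\ge0$ on $\setR^d$, let
\begin{align*}
  Kf(\xi)=\E\big[f(L^T\xi)+f(R^T\xi)\big].
\end{align*}
With the positive definite form $q(\xi)=\xi^T\Sigma_*\xi$, Assumptions \ref{ass.cov} and \ref{ass.weight} give
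\begin{align}
  \label{eq.key}
  Kq=q \qquad\text{and}\qquad K\omega\le\kappa_p\,\omega .
\end{align}

\section{The stationary problem}
\label{sct.stationary}

\subsection{Construction of the stationary state}
Attach to each finite word $u$ in the letters $0,1$ an independent copy $(L_u,R_u)$ of $(L,R)$,
with $(L,R)$ itself at the empty word.
Let $\CF_n$ be generated by the pairs at words of length $|u|<n$, and define
\begin{align*}
  A_\emptyset=\eins,\quad A_{u0}=A_uL_u,\quad A_{u1}=A_uR_u,
  \qquad
  S_n=\sum_{|u|=n}A_u\Sigma_*A_u^T .
\end{align*}
For every $f\ge0$ and $\xi\in\setR^d$,
\begin{align}
  \label{eq.tree}
  \E\Big[\sum_{|u|=n+1}f(A_u^T\xi)\,\Big|\,\CF_n\Big]=\sum_{|u|=n}Kf(A_u^T\xi).
\end{align}
The choice $f=q$ shows that $\xi^TS_n\xi$ is a non-negative martingale with mean $q(\xi)$.
By polarization, $S_n$ converges almost surely to a symmetric positive semi-definite matrix $S$.

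Denote by $S_n^u$ and $S^u$ the same objects, built from the pairs at the words that begin with $u$.
Letting $k\to\infty$ in the identity $S_{n+k}=\sum_{|u|=n}A_uS_k^uA_u^T$, we obtain
\begin{align}
  \label{eq.split}
  S=\sum_{|u|=n}A_uS^uA_u^T\quad\text{a.s.}
\end{align}
The $S^u$ with $|u|=n$ are copies of $S$, independent of each other and of $\CF_n$.

\begin{lem}
  \label{lem.moment}
  $\E[S]=\Sigma_*$ and $\E[(\tr S)^{p/2}]<\infty$.
\end{lem}
\begin{proof}
  Put $s=p/2>1$ and $m_n=\sup_{\xi\neq0}\E[(\xi^TS_n\xi)^s]/\omega(\xi)$.
  Then $m_0<\infty$ and $q^s\le m_0\omega$.
  By uniform integrability and Fatou's lemma, it suffices to show that $(m_n)$ is bounded.

  Write $\xi^TS_{n+1}\xi=x+y$ with $x=\xi^TLS_n^0L^T\xi$ and $y=\xi^TRS_n^1R^T\xi$.
  The mean value theorem, applied between $\max(x,y)$ and $x+y$, gives
  \begin{align*}
    (x+y)^s\le x^s+y^s+s2^{s-1}\big(x^{s-1}y+xy^{s-1}\big).
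  \end{align*}
  Given $\CF_1$, the variables $x$ and $y$ are independent.
  With $W=\omega(L^T\xi)+\omega(R^T\xi)$, we have
  \begin{align*}
    \E[x^s+y^s|\CF_1]\le m_nW,\quad
    \E[x^{s-1}|\CF_1]\le(m_nW)^{1-1/s},\quad
    \E[y|\CF_1]=q(R^T\xi)\le(m_0W)^{1/s}.
  \end{align*}
  The second bound follows from the first by Jensen's inequality, and the roles of $x$ and $y$ may be exchanged.
  Since $\E[W]\le\kappa_p\omega(\xi)$, there is a constant $C$, independent of $n$, with
  \begin{align*}
    m_{n+1}\le\kappa_pm_n+s2^sm_0^{1/s}m_n^{1-1/s}\le\frac{1+\kappa_p}2\,m_n+C .
  \end{align*}
  As $\kappa_p<1$, the sequence is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(i), existence]
  Let $\mu_\infty=\law(\sqrt S\,G)$. Its characteristic function is
  \begin{align}
    \label{eq.psi}
    \Psi(\xi)=\E\big[\exp\big(-\tfrac12\xi^TS\xi\big)\big].
  \end{align}
  For $n=1$, identity \eqref{eq.split} reads $S=LS^0L^T+RS^1R^T$.
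  Conditioning on $\CF_1$ gives $\Psi(\xi)=\E[\Psi(L^T\xi)\Psi(R^T\xi)]$.
  By \eqref{eq.fourier}, $\mu_\infty$ and all its rescalings $\mu_\infty^\vartheta$ are stationary.
  By Lemma \ref{lem.moment} and $|\sqrt S\,G|^p\le(\tr S)^{p/2}|G|^p$, the $p$th absolute moment of $\mu_\infty$ is finite.
  Finally, $\mu_\infty$ is centered with covariance matrix $\E[S]=\Sigma_*$, so its temperature is one.
\end{proof}
Uniqueness will follow from the convergence proved in Section \ref{sct.dynamic}.

\subsection{Regularity}
This subsection is needed only for part (iv).
The summands in \eqref{eq.split} are positive semi-definite, so almost surely, for every $n$,
\begin{align}
  \label{eq.kernel}
  \ker S=\bigcap_{|u|=n}\ker(S^uA_u^T).
\end{align}

\begin{lem}
  \label{lem.vector}
  Under \eqref{eq.each}, $\prb\{S\xi=0\}=0$ for every $\xi\neq0$.
\end{lem}
\begin{proof}
  Since $\E[S]$ is positive definite, $\rho:=\max_{|\ee|=1}\Psi(\ee)<1$.
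  By \eqref{eq.psi}, $\prb\{S\eta=0\}\le\Psi(\eta/|\eta|)\le\rho$ for all $\eta\neq0$.
  By \eqref{eq.each} and induction on $n$, there is almost surely a word $u$ of length $n$ with $A_u^T\xi\neq0$.
  So \eqref{eq.kernel} gives $\prb(S\xi=0\,|\,\CF_n)\le\rho$ for all $n$.
  By L\'evy's zero-one law, the indicator of $\{S\xi=0\}$ is almost surely at most $\rho$, hence zero.
\end{proof}

\begin{lem}
  \label{lem.invertible}
  Under \eqref{eq.all}, $S$ is almost surely invertible.
\end{lem}
\begin{proof}
  We show by induction on $k$ that each fixed subspace $U$ of dimension at most $k$ satisfies $U\cap\ker S=\{0\}$ almost surely.
  The case $k=1$ is Lemma \ref{lem.vector}.
  Let $\dim U=k\ge2$, fix a unit vector $\ee\in U$,
  and let $E_n\in\CF_n$ be the event that $A_u^T\ee\neq0$ for at least two words $u$ of length $n$.
  Outside $E_n$,
  \begin{align*}
    (\ee^TS_n\ee)^{p/2}=\sum_{|u|=n}q(A_u^T\ee)^{p/2}\le m_0\sum_{|u|=n}\omega(A_u^T\ee).
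  \end{align*}
  By \eqref{eq.tree} and \eqref{eq.key}, the last sum has mean at most $\kappa_p^n\omega(\ee)$.
  Hence $S\ee=0$ almost surely outside $\bigcup_nE_n$, and Lemma \ref{lem.vector} shows that this union has probability one.
  It therefore suffices to argue on $E_n$ for a fixed $n$.

  For $|u|=n$, consider the random subspace
  \begin{align*}
    U_u=U\cap\bigcap_{|w|=n,\ w\neq u}\ker(S^wA_w^T).
  \end{align*}
  On $E_n$, some $w\neq u$ has $A_w^T\ee\neq0$, and then $S^wA_w^T\ee\neq0$ almost surely by Lemma \ref{lem.vector}.
  Thus $\ee\notin U_u$, and $\dim A_u^TU_u<k$.
  The matrix $S^u$ is independent of the pair $(E_n,A_u^TU_u)$, so the induction hypothesis yields
  \begin{align*}
    A_u^TU_u\cap\ker S^u=\{0\}\quad\text{a.s. on $E_n$}.
  \end{align*}
  If $\xi\in U\cap\ker S$, then $A_u^T\xi$ lies in this intersection by \eqref{eq.kernel}.
  So $A_u^T\xi=0$ for all $u$ of length $n$.
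  By \eqref{eq.all}, almost surely $\ker L_w^T\cap\ker R_w^T=\{0\}$ for all words $w$,
  so that $A_{w0}^T\xi=A_{w1}^T\xi=0$ implies $A_w^T\xi=0$.
  Applying this $n$ times gives $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(iv)]
  Under \eqref{eq.each}, Lemma \ref{lem.vector} gives $\mu_\infty(\ee^\perp)=\prb\{S\ee=0\}=0$ for each unit vector $\ee$.
  Also $\Psi(\lambda\ee)$ decreases to zero as $\lambda\to\infty$, uniformly in $\ee$ by Dini's theorem.
  Under \eqref{eq.all}, Lemma \ref{lem.invertible} shows that $\mu_\infty$ is a mixture of non-degenerate Gaussians.
  It therefore vanishes on Lebesgue null sets.
\end{proof}

\begin{rmk}
  The hypotheses of Lemmas \ref{lem.vector} and \ref{lem.invertible} are also necessary for their conclusions,
  because $\ker L^T\cap\ker R^T\subset\ker S$.
  Condition \eqref{eq.all} holds whenever $L+R=\eins$, as for the Maxwell molecules in \cite[Section 6.1]{BM}.
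\end{rmk}

\section{Convergence to equilibrium}
\label{sct.dynamic}

Relations \eqref{eq.key} provide a barrier for the difference of two solutions.
\begin{lem}
  \label{lem.compare}
  Let $\mu(t)$ and $\nu(t)$ be solutions with $|\hat\mu(0)-\hat\nu(0)|\le aq+b\omega$ on $\setR^d$, where $a,b\ge0$.
  Then
  \begin{align*}
    |\hat\mu(t)-\hat\nu(t)|\le aq+be^{-(1-\kappa_p)t}\omega\quad\text{for all $t\ge0$}.
  \end{align*}
\end{lem}
\begin{proof}
  Set $f_t=e^t|\hat\mu(t)-\hat\nu(t)|$ and $g_t=ae^tq+be^{\kappa_pt}\omega$.
  Numbers in the closed unit disc satisfy $|z_1z_2-z_1'z_2'|\le|z_1-z_1'|+|z_2-z_2'|$.
  So \eqref{eq.duhamel} and \eqref{eq.fourier} give the first, and \eqref{eq.key} the second, of the inequalities
  \begin{align*}
    f_t\le f_0+\int_0^tKf_\tau\,\dd\tau,
    \qquad
    g_t\ge g_0+\int_0^tKg_\tau\,\dd\tau .
  \end{align*}
  As $f_0\le g_0$, the function $h_t=\max(f_t-g_t,0)$ satisfies $h_t\le\int_0^tKh_\tau\,\dd\tau$.
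  Now $h_t\le2e^t$, and $K$ at most doubles the supremum norm.
  By iteration, $h_t\le2e^t(2t)^n/n!$ for all $n$, so $h_t=0$.
\end{proof}

The coefficient $a$ can be made small by waiting until the covariance has relaxed.
\begin{lem}
  \label{lem.cov}
  If $\mu_0$ is centered with temperature $\vartheta<\infty$, then so is $\mu(t)$,
  and its covariance matrix $\Sigma(t)$ tends to $\vartheta\Sigma_*$.
\end{lem}
\begin{proof}
  If the two measures in \eqref{eq.gain} are centered with temperature $\vartheta$, then $Q_+[\mu_1,\mu_2]$ is centered.
  The mixed terms in its second moment vanish, which leaves
  $\frac12\sum_{i=1,2}\E\big[X_i^T\E[L^TL+R^TR]X_i\big]=d\vartheta$.
  The first claim now follows from \eqref{eq.wild}.

  Integrating $vv^T$ against \eqref{eq.duhamel} gives $\Sigma'=\tq(\Sigma)-\Sigma$.
  Hence $\Sigma(t)-\vartheta\Sigma_*=e^{-t}e^{t\tq}(M)$ with the traceless matrix $M=\Sigma(0)-\vartheta\Sigma_*$.
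  By Assumption \ref{ass.energy}, $\tq$ preserves the trace, so Assumption \ref{ass.cov} applies to every iterate $\tq^n(M)$.
  Thus $\|\Sigma(t)-\vartheta\Sigma_*\|\le e^{-(1-\kappa)t}\|M\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(ii), and of uniqueness in (i)]
  Let $\eps>0$.
  By Lemma \ref{lem.cov}, there is a time $T$ with $|\xi^T(\Sigma(T)-\vartheta\Sigma_*)\xi|\le\eps q(\xi)$ for all $\xi$.
  Both $\mu(T)$ and $\mu_\infty^\vartheta$ are centered, so Taylor's formula gives
  \begin{align*}
    |\hat\mu(T;\xi)-\hat\mu_\infty^\vartheta(\xi)|\le\tfrac\eps2q(\xi)+o(|\xi|^2)\quad\text{as $\xi\to0$}.
  \end{align*}
  The left-hand side is thus at most $\eps q(\xi)$ on some ball $|\xi|\le r$.
  Outside this ball it is at most $2\le2r^{-p}\omega(\xi)$.
  Lemma \ref{lem.compare}, applied to $\mu(T+t)$ and the constant solution $\mu_\infty^\vartheta$, yields
  \begin{align*}
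    |\hat\mu(T+t)-\hat\mu_\infty^\vartheta|\le\eps q+2r^{-p}e^{-(1-\kappa_p)t}\omega .
  \end{align*}
  Letting $t\to\infty$ and then $\eps\to0$ proves (ii).
  A centered stationary distribution of unit temperature is a constant solution, so it equals $\mu_\infty$ by (ii).
\end{proof}

\section{Divergence for data of infinite temperature}
\label{sct.explosion}

The following bound is a consequence of (ii).
\begin{prp}
  \label{prp.explosion}
  If $\tmp[\mu_0]=\infty$, then $\limsup_{t\to\infty}|\hat\mu(t;\xi)|\le\prb\{S\xi=0\}$ for every $\xi\in\setR^d$.
\end{prp}
\begin{proof}
  Let $Y=X-X'$ with independent $X,X'$ of law $\mu_0$.
  Since $\E[|X-x|^2]=\infty$ for every $x\in\setR^d$, also $\E[|Y|^2]=\infty$.
  For $l>0$, put $Y_l=Y$ if $|Y|\le l$, and $Y_l=0$ otherwise.
  The measure $\nu_0=\frac12\delta_0+\frac12\law(Y_l)$ is symmetric,
  and its temperature $\vartheta_l$ is finite and tends to infinity with $l$.
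  Moreover,
  \begin{align*}
    |\hat\mu_0(\xi)|\le\frac{1+|\hat\mu_0(\xi)|^2}2
    =\frac{1+\E[\cos(\xi^TY)]}2
    \le\frac{1+\E[\cos(\xi^TY_l)]}2=\hat\nu_0(\xi).
  \end{align*}
  Let $\nu(t)$ be the solution that starts from $\nu_0$.
  By \eqref{eq.fourier} and induction, the terms of the two Wild sums \eqref{eq.wild} satisfy $|\hat\mu_n|\le\hat\nu_n$.
  Hence $|\hat\mu(t)|\le\hat\nu(t)$, and Theorem \ref{thm.main}(ii) for $\nu(t)$ gives
  \begin{align*}
    \limsup_{t\to\infty}|\hat\mu(t;\xi)|\le\E\big[\exp\big(-\tfrac12\vartheta_l\,\xi^TS\xi\big)\big].
  \end{align*}
  As $l\to\infty$, the right-hand side tends to $\prb\{S\xi=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(iii)]
  Suppose that $\mu(t_k)$ converges weakly to a probability measure $\mu_*$, where $t_k\to\infty$, and fix a unit vector $\ee$.
  Proposition \ref{prp.explosion} gives $|\hat\mu_*(\lambda\ee)|\le\prb\{S\ee=0\}$ for all $\lambda>0$.
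  Letting $\lambda\to0$, we find $S\ee=0$ almost surely.
  This contradicts $\E[S]\ee=\Sigma_*\ee\neq0$.
\end{proof}

\begin{rmk}
  Proposition \ref{prp.explosion} also contains \cite[Theorem 6]{BM}.
  Indeed, by Fatou's lemma,
  \begin{align*}
    \limsup_{t\to\infty}\int_{\setR^d}e^{-|v|^2/2}\mu(t;\dd v)
    =\limsup_{t\to\infty}\E[\hat\mu(t;G)]\le\prb\{SG=0\}=\mu_\infty(\{0\}).
  \end{align*}
  So if $\mu_\infty$ has no atom at the origin, the mass of every bounded set tends to zero.
\end{rmk}

\section{An example without a density}
\label{sct.example}

It remains to show that \eqref{eq.all} cannot be replaced by the hypotheses used in \cite{BM}.
As in \cite[Section 6.3]{BM}, we use collisions of rank one.
Their direction will have a law that is singular but gives no mass to any hyperplane.
\begin{prp}
  \label{prp.example}
  For every $d\ge2$, there are coefficients $L=R$ that satisfy Assumptions 1--3, \eqref{eq.each} and \eqref{eq.branch},
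  and for which no stationary distribution is absolutely continuous.
\end{prp}
\begin{proof}
  Let $c$ have an atomless law on the middle-thirds Cantor set $\mathcal C$,
  and let $\zz$ be the unit vector in the direction of $(1,c,\ldots,c^{d-1})^T$.
  For each unit vector $\ee$ we have $\zz^T\ee\neq0$ almost surely, since a non-zero polynomial has finitely many roots.
  Let $\nml$ be uniform on the unit sphere and independent of $c$.
  With $\delta=d^{-2}$ and an independent coin toss, define
  \begin{align*}
    L=R=\frac1{\sqrt2}\,B,
    \qquad
    B=\begin{cases}
      \eins & \text{with probability $1-\delta$},\\
      \sqrt d\,\zz\nml^T & \text{with probability $\delta$}.
    \end{cases}
  \end{align*}
  For each $\ee$, almost surely $B^T\ee\neq0$. This gives \eqref{eq.each} and \eqref{eq.branch}.

  Since $\E[\nml\nml^T]=\eins/d$, we have $\E[B^TB]=\eins$, which is Assumption \ref{ass.energy}.
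  Assumption \ref{ass.weight} holds with $\omega(\xi)=|\xi|^4$, because
  \begin{align*}
    \E\big[|L^T\xi|^4+|R^T\xi|^4\big]=\tfrac12\E\big[|B^T\xi|^4\big]
    \le\tfrac12(1-\delta+\delta d^2)|\xi|^4=\big(1-\tfrac\delta2\big)|\xi|^4 .
  \end{align*}
  Further, $\tq(M)=(1-\delta)M+\delta(\tr M)\,\E[\zz\zz^T]$.
  So Assumption \ref{ass.cov} holds with $\kappa=1-\delta$ and the positive definite matrix $\Sigma_*=d\,\E[\zz\zz^T]$.

  The closed set $Z=\{v\in\setR^d: v_2\in v_1\mathcal C\}$ is Lebesgue null by Fubini's theorem,
  and it contains all multiples of $\zz$.
  With probability at least $\delta$, the vector $LX_1+RX_2$ is such a multiple.
  Every stationary $\mu$ therefore satisfies $\mu(Z)=Q_+[\mu,\mu](Z)\ge\delta$.
\end{proof}

\end{document}
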